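\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Uniqueness of the Kauffman Bracket Quantization}
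\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bullock, Frohman and Kania-Bartoszy\'nska proved that the Kauffman bracket
skein algebra of a compact oriented surface $F$ quantizes its ring of
$SL_2(\C)$-characters. It is shown that, if $F$ is connected and
$\chi(F)\le-3$, there is no other quantization: each one is the skein algebra,
for a unique choice of the series substituted for Kauffman's variable. No
symmetry or locality is assumed, and the bound is sharp. The question of
uniqueness is also settled for every simply connected simple group $G$. Leaving
aside the sphere, disk and annulus, uniqueness fails exactly for the torus, for
$SL_2$ with $\chi(F)\ge-2$, and for $SL_3$ with $\chi(F)=-1$. In particular,
the two-parameter deformations known in genus one and two have no formal
analogue in higher genus.
\end{abstract}

\section{Introduction}

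There are two questions to ask about quantizing a Poisson algebra: whether it
can be done, and in how many ways. For the characters of a surface group the
first has many answers. Following work of Turaev \cite{Tu}, Bullock, Frohman and
Kania-Bartoszy\'nska \cite[Theorem 1]{BFK} proved that the Kauffman bracket
skein module $K(F\times I)$, taken over power series in $h$, is a quantization
of the ring $X[F]$ of $SL_2(\C)$-characters. Quantizations for other groups
come from lattice gauge theory, chord diagrams and factorization homology
\cite{AGS,AMR,BBJ,Co}.

Less is known about the second question. Andersen and Villemoes
\cite{An,AV1,AV2} studied the uniqueness of star products that are invariant
under the mapping class group, and proved it for $U(1)$. In the other direction,
the skein algebra of the torus acquires a second parameter from the double
affine Hecke algebra \cite{Ch}. Arthamonov and Shakirov found such a parameter
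in genus two \cite{AS,Ar,CS}, and analogues have been sought in higher genus
\cite{Gu}.

We prove that if $\chi(F)\le-3$ then \emph{every} quantization of $X[F]$ is the
Kauffman bracket skein algebra. The only freedom is to replace the series
$e^{h/4}$ in the skein relation by $e^{\phi/4}$, where
$\phi=h+\zeta_2h^2+\zeta_3h^3+\cdots$ and the $\zeta_i$ are polynomials in the
boundary curves. Different series give inequivalent quantizations. The statement
is false for the torus and for every surface with $\chi(F)=-1$ or $-2$. For a
simply connected simple group $G$, the dividing line is
$|\chi(F)|\,\delta\ge3$, where $\delta$ is the least dimension of a flag variety
of $G$.

The guiding principle is that quantizations of a symplectic variety are governed
by its second cohomology. This is a theorem of Bezrukavnikov and Kaledin
\cite{BK} for suitable smooth varieties, and Losev \cite{Lo} has a version for
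conical symplectic singularities. Character varieties are singular and not
conical, and when $F$ has boundary they are not symplectic. We replace their
cohomology by the de Rham cohomology along the fibers of the boundary holonomy,
the moment map of \cite{AMM}. To compute it we compare flat connections with
holomorphic bundles, much as Faltings \cite{Fa} does for closed surfaces. The
comparison rests on a quantitative form of Beilinson and Drinfeld's argument
that the stack of bundles is ``very good'' \cite[\S2.10]{BD}; see \cite{BKV,So}
for earlier parabolic versions.

The next section contains the definitions. In the third section we find all
first order deformations of the ring of characters. In the fourth we classify
its quantizations and exhibit extra ones in the remaining cases. The last
section concerns additional parameters and symmetry.

\section{Definitions}

Let $X$ be a Poisson algebra over $\C$. A {\bf Casimir} is an element whose
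bracket with everything is zero, and a derivation is {\bf Hamiltonian} if it has
the form $\{f,\cdot\}$. As in \cite{BFK}, a {\bf quantization} of $X$ is a
topologically free associative $\C[[h]]$-algebra $A_h$ with a surjective
homomorphism $\Theta:A_h\to X$ whose kernel is $hA_h$, such that
\[ [a,b]=\frac{ab-ba}{h}\qquad\text{satisfies}\qquad
   \Theta[a,b]=\{\Theta a,\Theta b\}. \]
In a quantization, square brackets always denote this rescaled commutator. Two
quantizations are
\begin{itemize}
\item {\bf equivalent} if there is a $\C[[h]]$-algebra isomorphism between them
that commutes with $\Theta$;
\item {\bf similar} if there is a $\C$-algebra isomorphism between them that
commutes with $\Theta$.
\end{itemize}
Let $Z_h$ be the center of $A_h$. A {\bf parameter} is an element
$\psi\in h+h^2Z_h$. Letting $h$ act on the ring $A_h$ as $\psi$ gives a
quantization $A_h^\psi$ similar to $A_h$. Conversely, a similarity preserves
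$\ker\Theta$, so it is continuous and sends $h$ to $uh$ for a central unit $u$.
If $X$ is a domain with nonzero bracket, comparing commutators gives
$\Theta(u)=1$, so $uh$ is a parameter.

A {\bf first order deformation} of $X$ is a pair $(S,P)$ of bilinear operations
such that $ab+\epsilon S(a,b)$ and $\{a,b\}+\epsilon P(a,b)$ make
$X[\epsilon]/(\epsilon^2)$ a Poisson algebra over $\C[\epsilon]/(\epsilon^2)$.
Two are equivalent if they correspond under $1+\epsilon\xi$ for a linear map
$\xi:X\to X$. We call a Poisson domain $X$ {\bf rigid} over a subalgebra $Z$ if
the following hold.
\begin{itemize}
\item[(R1)] $Z$ is the ring of Casimirs.
\item[(R2)] If a derivation $\xi$ and an element $\zeta\in Z$ satisfy
$\{\xi a,b\}+\{a,\xi b\}-\xi\{a,b\}=\zeta\{a,b\}$ for all $a,b$, then $\zeta=0$
and $\xi$ is Hamiltonian.
\item[(R3)] Every first order deformation is equivalent to
$(0,\zeta\{\ ,\ \})$ for some $\zeta\in Z$.
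\end{itemize}

Throughout, $F$ is a compact connected oriented surface of genus $g$ with $n$
boundary circles, other than a sphere, disk or annulus, and $m=-\chi(F)$. The
group $G$ is a simply connected simple complex algebraic group of rank $\ell$.
Fix a nondegenerate invariant form on its Lie algebra $\fg$, a Cartan subalgebra
$\ft$, a Borel subalgebra $\mathfrak b\supset\ft$, and root vectors $e_\alpha$.
Centralizers are written $C_G(\ )$. Let $\delta$ be the least codimension of a
proper parabolic subgroup. Thus $\delta=1$ for $SL_2$, $\delta=2$ for $SL_3$,
and $\delta\ge3$ otherwise.

The {\bf ring of characters} $X_G[F]$ is the coordinate ring of
$\cX=\Hom(\pi_1F,G)/\!/G$, with Goldman's bracket \cite{Go2,BG}. Class functions
of the boundary holonomies are Casimirs. They give a map to $X_G[F]$ from
$Z=\C[G^n]^{G^n}$, a polynomial ring in $n\ell$ variables.

A representation $\rho$ is {\bf good} if its image lies in no proper parabolic
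subgroup and its centralizer is the center of $G$. For $m>0$ the good
representations give a nonempty smooth open set $U\subset\cX$ \cite{Si}. Its
tangent space at $\rho$ is $H^1(F;\fg_\rho)$ and its cotangent space is
$H^1(F,\partial F;\fg_\rho)$. The Poisson bivector $\pi$ is the cup product
pairing on the latter \cite{Go1,GHJW}.

The {\bf Kauffman bracket skein module} $K(F\times I)$ is the complete
$\C[[h]]$-module generated by framed links in $F\times I$, subject to
\[ L=-tL_0-t^{-1}L_\infty,\qquad L\amalg\bigcirc=-(t^2+t^{-2})L,\qquad
   t=e^{h/4}, \]
where $L_0$ and $L_\infty$ are the smoothings of a crossing of $L$. Stacking
makes it an algebra. By \cite[Theorem 1]{BFK} (see also \cite{PS}) it is a
quantization of $X[F]=X_{SL_2}[F]$, with the invariant form suitably normalized.
The map $\Theta$ sends a curve to minus its trace, and the multicurves with no
trivial component are a topological basis.

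Here $Z$ is the polynomial ring on the boundary curves, which are central. So
$K(F\times I)$ is an algebra over $Z[[h]]$, with a topological basis of
multicurves having no trivial or boundary parallel component. For
$\phi\in h+h^2Z[[h]]$, let $K_\phi(F\times I)$ be the algebra obtained by
substituting $\phi$ for $h$ in the structure constants. This is the skein
algebra with $t=e^{\phi/4}$.

\section{Deformations of the Ring of Characters}

In this section we assume $m\delta\ge3$ and prove that $X=X_G[F]$ is rigid over
$Z$. The hypothesis is used through two inequalities.

Let $x=x_s+x_n$ be the Jordan decomposition of a nonzero element of $\fg$. Let
$2o$ be the dimension of its orbit and $r$ the dimension of the center of the
Levi subgroup $C_G(x_s)$. Then
\begin{equation}\label{orbit}
mo-r\ge2.
\end{equation}
Indeed, if $r\ge1$, a parabolic with this Levi subgroup begins a chain of $r$
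proper parabolics. Hence $o\ge\delta+r-1$ and $mo-r\ge m\delta-1$. If $r=0$,
then $o\ge2$ unless $G=SL_2$, and in that case $m\ge3$.

Next, the centralizer of a noncentral semisimple $s\in G$ omits at least two
roots, and at least four if $G\ne SL_2$. Therefore
\begin{equation}\label{cent}
m\codim C_G(s)\ge4.
\end{equation}

Suppose $n>0$, and choose a point $x_j$ on each boundary circle. Let
$M\cong G^{m+n}$ be the variety of flat $G$-bundles on $F$ framed at the $x_j$.
The group $G^n$ changes the frames, with quotient $\cX$, and boundary holonomy
is an equivariant map $\mu:M\to G^n$. The exact sequence of the triple
$(F,\partial F,\{x_j\})$ shows that
\[ \ker d\mu=H^1(F,\partial F;\fg_\rho),\qquad
   \operatorname{coker}d\mu=H^0(F;\fg_\rho)^*. \]
So $\mu$ is smooth on the open set $M'$ where $H^0(F;\fg_\rho)=0$. Cup product
defines an invariant algebraic $2$-form $\omega$ along the fibers
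$M'_c=M'\cap\mu^{-1}(c)$. The good representations form an open set
$M''\subset M'$, which is a principal bundle over $U$ for $G^n$ modulo the
diagonal center. When $n=0$ we put $M'=M''=U$, let $\mu$ be the map to a point,
and let $\omega$ be the symplectic form.

\begin{prop}\label{codim}
If $n>0$, the complements of $M'$ and $M''$ in $M$ have codimension at least $4$
and $3$ respectively. If $n=0$, then $\cX$ is irreducible, normal and
Cohen--Macaulay, and the complement of $U$ has codimension at least $4$. In both
cases
\[ H^0(U,\cO)=H^0(M',\cO)^{G^n}=X\qquad\text{and}\qquad H^1(M',\cO)=0. \]
\end{prop}

\begin{proof}
If $n>0$ then $\pi_1F$ is free of rank $m+1$, so the representations conjugate
into a subgroup $H$ have codimension at least $m\codim H$. A representation
outside $M'$ centralizes a nonzero semisimple or nilpotent element of $\fg$. One
outside $M''$ lies in a proper parabolic or in some $C_G(s)$ with $s$ noncentral
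and semisimple. These subgroups fall into finitely many conjugacy classes, and
(\ref{orbit}), (\ref{cent}) and $m\delta\ge3$ give the bounds.

If $n=0$ then $\cX$ is connected \cite{Li}, and it is normal with rational
Gorenstein singularities (\cite[Theorem A]{Sh}, \cite{HSS}). Its dimension is
$m\dim G$. A point outside $U$ comes from an irreducible representation into a
proper subgroup $H$ which is either a Levi subgroup or a semisimple $C_G(s)$. If
the center of $H$ has dimension $r$, such points depend on at most
$m\dim H+2r$ parameters. Their codimension is at least $m\codim H-2r\ge4$.

The last assertion follows from the vanishing of local cohomology below the
codimension on a Cohen--Macaulay affine variety.
\end{proof}

Cap off $F$ to a compact Riemann surface $\Sigma$, so that the $j$th cap is a
coordinate disk $|z|\le1$ with center $p_j$ and with $x_j$ at $z=1$. Let $\cB$
be the stack of $G$-bundles on $\Sigma$ with a Borel reduction at each $p_j$. It
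is smooth and connected, of dimension
\[ b=(g-1)\dim G+\tfrac n2(\dim G-\ell). \]
For $E\in\cB$, let $\cG\subset\ad E$ be the sheaf of sections whose value at
each $p_j$ lies in the chosen Borel subalgebra. Then $H^0(\cG)$ is the Lie
algebra of the automorphism group of $E$.

\begin{prop}\label{inertia}
The stack of pairs $(E,\varphi)$ with $E\in\cB$ and $0\ne\varphi\in H^0(\cG)$
has dimension at most $b-2$.
\end{prop}

\begin{proof}
We follow the method of \cite[\S2.10]{BD}. Take the Jordan decomposition
$\varphi=\varphi_s+\varphi_n$ in $H^0(\cG)$. Invariant polynomials of
$\varphi_s$ are constant on $\Sigma$, so its values lie in the orbit of a single
$x_s$. This reduces $E$ to $L=C_G(x_s)$. Off a finite set, $\varphi_n$ takes
values in the $L$-orbit of a single nilpotent $x_n\in\fl$. Let
$\fl=\bigoplus\fl_i$ be the Jacobson--Morozov grading of $x_n$, which is trivial
if $x_n=0$. The parabolic $Q\subset L$ with Lie algebra $\fl_{\ge0}$ depends
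only on $x_n$. So $\varphi_n$ reduces $E$ to $Q$ off a finite set, and hence
everywhere, since $L/Q$ is complete.

The Borel subgroup at $p_j$ meets $L$ in a Borel subgroup of $L$. After
conjugation by $Q$, it is therefore one of the finitely many Borel subgroups
$B_j$ containing a fixed maximal torus of the Levi factor of $Q$. Put
\[ \cL_{\ge i}=(\fl_{\ge i})_E\cap\cG,\qquad \cL_i=\cL_{\ge i}/\cL_{\ge i+1}. \]
Then $\varphi_n\in H^0(\cL_{\ge2})$.

Up to conjugacy there are finitely many choices of $L$, $x_n$ and the $B_j$. Fix
one. The element $x_s$ accounts for $r$ parameters. What remains is a $Q$-bundle
with reductions to $Q\cap B_j$ at the $p_j$, together with $\varphi_n$. Its
deformation complex is
\[ \cK=\bigl[\cL_{\ge0}\xrightarrow{\ \ad\varphi_n\ }\cL_{\ge2}\bigr], \]
in degrees $0$ and $1$. The map is generically onto, so $\HH^2(\cK)=0$. The
stack of these data thus has dimension at most
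\[ h^1(\cK)-h^0(\cK)=-\chi(\cL_0)-\chi(\cL_1). \]

The bundle $(\fl_i)_E$ is dual to $(\fl_{-i})_E$, and $B_j$ contains exactly one
root from each opposite pair. It follows that
\[ \deg\cL_0=-\tfrac n2(\dim\fl_0-\ell),\qquad
   \deg\cL_1+\deg\cL_{-1}=-n\dim\fl_1. \]
The map $\ad\varphi_n:\cL_{-1}\to\cL_1$ is generically an isomorphism, so
$\deg\cL_1\ge-\frac n2\dim\fl_1$. Finally, $\dim\fl_0+\dim\fl_1$ is the
dimension $\dim G-2o$ of the centralizer of $x_s+x_n$. Riemann--Roch gives
\[ -\chi(\cL_0)-\chi(\cL_1)\le(g-1)(\dim G-2o)+\tfrac n2(\dim G-2o-\ell)=b-mo. \]
Passing from these data to $(E,\varphi)$ is injective on automorphisms, so it
does not raise dimension. The pairs therefore have dimension at most $b-mo+r$,
and (\ref{orbit}) finishes the proof.
\end{proof}

We now put connections on these bundles; compare \cite{Bo} for the local theory.
Let $\fI$ be the Iwahori algebra of holomorphic germs $(\C,0)\to\fg$ with value
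at $0$ in $\mathfrak b$. A {\bf local model} is a pair $(\fj,\Gamma)$ of one of
two kinds, where $\lambda\in\ft$.
\begin{itemize}
\item $\fj=\fI$ and $\Gamma=\lambda$.
\item $\fj=\fI+\C z^{-k}e_{-\alpha}$ and $\Gamma=\lambda+\nu z^ke_\alpha$, where
$z^ke_\alpha$ is the root vector of a simple affine root, $\alpha(\lambda)=k$,
and $\nu\in\{0,1\}$.
\end{itemize}
Set $\nu=0$ for the first kind. The connection $d-\Gamma\,dz/z$ has fundamental
solution $z^\lambda z^{\nu e_\alpha}$ and monodromy
$\exp(2\pi i\lambda)\exp(2\pi i\nu e_\alpha)$. Let $\fj^+\subset\fI$ be the
pronilpotent radical of $\fj$, and $J^+$ the corresponding group of holomorphic
germs. Gauge transformations in $J^+$ preserve $\Gamma+\fj^+$.

Choose a local model at each $p_j$, with $\kappa\le1$ of them of the second
kind. Let $\cB^+$ be the stack of $G$-bundles with a $J^+$-orbit of
trivializations near each $p_j$. It is smooth of dimension $b+n\ell+\kappa$. Let
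$\cJ$ be the vector bundle of sections of $\ad E$ that lie in $\fj$ near each
$p_j$. Let $\cC$ be the stack of objects of $\cB^+$ with a connection that is
holomorphic away from the $p_j$ and lies in $d-(\Gamma+\fj^+)\,dz/z$ near them.

If $n>0$, let $\cB^0\subset\cB^+$ be the open substack where $H^0(\cJ)=0$. If
$n=0$, let it consist of the stable bundles with only central automorphisms. Let
$\cC^0$ be its preimage in $\cC$. Finally, take the characteristic class of
degree four of the universal bundle that is given by the invariant form, and let
$\theta$ be its integral over $\Sigma$.

\begin{prop}\label{conn}
The stack $\cC^0$ is smooth of dimension $m\dim G$ and dense in $\cC$. Its
complement has dimension at most $m\dim G-2+\kappa$. It is connected,
$H^1(\cC^0,\C)=0$, and $\theta$ is a basis of $H^2(\cC^0,\C)$.
\end{prop}

\begin{proof}
We claim that for $i\ge1$,
\begin{equation}\label{jump}
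\codim\{E\in\cB^+:h^0(\cJ)=i\}\ge i+2-\kappa .
\end{equation}
For $\kappa=0$ this is Proposition \ref{inertia}. For $\kappa=1$, the stack
$\cB$ is a $\mathbb P^1$-bundle over the stack of parahoric torsors defined by
$\fj$ \cite{He}. That stack has dimension $b-1$ and adjoint bundle $\cJ$. Every
element of $\fj/\fj^+$ lies in a Borel subalgebra, so a torsor with a nonzero
section of $\cJ$ comes from a pair as in Proposition \ref{inertia}. Such torsors
with sections have dimension at most $b-2$, which gives (\ref{jump}).

The complement of $\cB^0$ has codimension at least two. For $n>0$ this is
contained in (\ref{jump}). For $n=0$, a bundle that is not stable reduces to a
proper parabolic $Q$ with adjoint bundle of nonnegative degree. Such $Q$-bundles
have dimension at most $(g-1)\dim Q$, so the codimension is at least
$m\delta/2>1$. A stable bundle with a noncentral automorphism reduces to some
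$C_G(s)$, and (\ref{cent}) applies.

The annihilator of $\fj$ under the residue pairing is $\fj^+dz/z$. So the
admissible connections on $E$ form a torsor under the sheaf
$\cJ^*\otimes\Omega_\Sigma$, which has Euler characteristic $b-\kappa$ and
$h^1=h^0(\cJ)$. Locally on $\cB^+$, represent its cohomology by a map of vector
bundles $V_0\to V_1$. Then $\cC$ is the preimage of a section of $V_1$. Hence
every component of $\cC$ has dimension at least $2b+n\ell=m\dim G$, and
$\cC^0\to\cB^0$ is a bundle of affine spaces of dimension $b-\kappa$. Where
$h^0(\cJ)=i$, the fiber is empty or of dimension $b-\kappa+i$. This and
(\ref{jump}) bound the complement of $\cC^0$, and density follows.

By Atiyah and Bott \cite[\S2]{AB}, the stack of all $G$-bundles on $\Sigma$ has
the homotopy type of $\operatorname{Map}(\Sigma,BG)$. It is connected, has
$H^1=0$, and has $\theta$ as a basis of $H^2$. The fiber of $\cB^+$ over it is
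homotopy equivalent to $G^n$, which is $2$-connected. Removing a closed substack
of codimension two and passing to a bundle of affine spaces do not change
cohomology in degrees at most two.
\end{proof}

Call $c\in G^n$ {\bf generic} if its entries are regular semisimple, and {\bf
subgeneric} if the centralizer in $G^n$ of its semisimple part has semisimple
rank one. When $n=0$ the only point is generic.

\begin{prop}\label{fibers}
If $c$ is generic or subgeneric, then $M'_c$ is nonempty and connected,
$H^1(M'_c,\C)=0$, and $\omega$ is closed but not exact on $M'_c$. If $c$ is
generic, then $[\omega]$ spans $H^2(M'_c,\C)$.
\end{prop}

\begin{proof}
Suppose first that $n>0$. After conjugation, each $c_j$ is the monodromy of a
local model. For a regular semisimple entry use the first kind; no root is then
integral on $\lambda$. For the remaining entry, if any, exactly one pair of
roots $\pm\alpha$ is integral on $\lambda$. Every real affine root is conjugate
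to a simple one, so moving $\lambda$ by the affine Weyl group gives a model of
the second kind.

The operator $z\,d/dz-\ad\lambda$ multiplies $z^ie_\beta$ by $i-\beta(\lambda)$
and $z^i\ft$ by $i$. With our choices it is invertible on each graded piece of
$\fj^+$, graded by the height of affine roots. By induction on height, each
$\Gamma'\in\Gamma+\fj^+$ is carried to $\Gamma$ by a unique formal gauge
transformation $u$ in the completion of $J^+$. In a faithful representation $u$
solves the Fuchsian system $zu'=\Gamma u-u\Gamma'$. So it converges and depends
holomorphically on $\Gamma'$.

An object of $\cC$ thus has a preferred trivialization near each cap in which
the connection is the model. In particular it has frames at the $x_j$ and no
automorphisms. Monodromy is a holomorphic map $\cC\to\mu^{-1}(c)$, and gluing in
the models shows that it is bijective. A flat section of the adjoint bundle of a
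model lies in $\ft$, or in $\ft+\C z^ke_\alpha+\C z^{-k}e_{-\alpha}$, and so in
$\fj$. Hence $H^0(F;\fg_\rho)\subset H^0(\cJ)$, and $\cC^0$ maps into $M'_c$.

If $n=0$, a connection on a bundle in $\cB^0$ has good monodromy, because a flat
parabolic reduction would contradict stability. We replace $\cC^0$ by its coarse
space. This removes the finite group of central automorphisms, and affects
neither the complex cohomology nor the adjoint universal bundle.

In both cases $\cC^0\to M'_c$ is an injective holomorphic map between manifolds
of the same dimension, hence an open embedding. By Proposition \ref{conn}, its
complement is covered by countably many images of complex manifolds whose
dimension is smaller by at least $2-\kappa$. By transversality the embedding is
$3$-connected if $\kappa=0$ and $1$-connected if $\kappa=1$. It remains to show
that $\omega$ represents a nonzero multiple of $\theta$ on $\cC^0$.

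This is the computation of \cite{AB}. Alter each model near $p_j$ to make it a
smooth connection. Using a partition of unity, choose a connection on the
universal bundle over $\cC^0\times\Sigma$ which is the given flat connection on
each copy of $F$, and which near the caps is pulled back from the altered
models. Let $R$ be its curvature, and split it by degree along $\cC^0$ and
$\Sigma$. The component $R^{0,2}$ vanishes over $F$, while $R^{2,0}$ and
$R^{1,1}$ vanish near the caps. Therefore
\[ \int_\Sigma\langle R\wedge R\rangle
   =\int_F\langle R^{1,1}\wedge R^{1,1}\rangle. \]
Contracting $R^{1,1}$ with a tangent vector to $\cC^0$ gives a closed $1$-form
representing that vector in $H^1(F,\partial F;\fg_\rho)$. So the right side is
$\pm2\omega$.
\end{proof}

For more degenerate boundary holonomy a weaker statement will be enough.

\begin{prop}\label{irred}
If $n>0$, every fiber of $M\to\Spec Z$ is nonempty and irreducible. Outside a
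closed subset of codimension at least four in $\Spec Z$, the fiber meets $M'$.
\end{prop}

\begin{proof}
Represent a point $\tau$ of $\Spec Z$ by $(\exp2\pi i\lambda_j)_j$, and form
$\cC$ from the models $(\fI,\lambda_j)$. Class functions of the monodromy of a
logarithmic connection depend only on the semisimple part of its residue. So the
monodromy of every object of $\cC$ lies over $\tau$.

Conversely, consider $\exp(2\pi i\lambda)\exp(2\pi ix)$, with $x$ nilpotent and
centralized by $\exp(2\pi i\lambda)$. The roots $\beta$ with
$\beta(\lambda)\in\mathbb Z$ and $z^{\beta(\lambda)}e_\beta\in\fI$ form a
positive system for the centralizer of $\exp(2\pi i\lambda)$. We may conjugate
$x$ into the span of their root vectors. Then $\lambda+\Ad(z^\lambda)x$ lies in
$\lambda+\fI^+$ and has the given monodromy. So every flat bundle over $\tau$
comes from $\cC$. Adding frames at the $x_j$, we see that the fiber is a
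holomorphic image of a stack with a dense, smooth, connected open substack. It
is therefore irreducible.

The map $M'\to\Spec Z$ is flat, so its image is open. Every fiber of
$M\to\Spec Z$ has dimension at least $\dim M-n\ell$, and the fibers missing $M'$
lie in a set of codimension at least four. This gives the second assertion.
\end{proof}

To assemble the fibers we use a standard fact about depth. Let $C$ be a bounded
complex of flat modules over a regular noetherian ring, with lowest nonzero
cohomology $H^i(C)$. If $\mathfrak p$ is an associated prime of $H^i(C)$, of
height $s$ and with residue field $k(\mathfrak p)$, then
\begin{equation}\label{depth}
H^{i-s}(C\otimes k(\mathfrak p))\ne0.
\end{equation}
To see this, localize at $\mathfrak p$ and let $N$ be the Koszul resolution of
$k(\mathfrak p)$. Then $H^i\Hom(N,C)=\Hom(k(\mathfrak p),H^i(C))\ne0$, while
$\Hom(N,C)\cong N\otimes C[-s]$ by the self-duality of $N$.

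Let $\Omega^\bullet_\mu$ be the algebraic de Rham complex along the fibers of
$\mu$.

\begin{prop}\label{derham}
The $Z$-modules $\HH^i(M',\Omega^\bullet_\mu)^{G^n}$ for $i=0,1,2$ are,
respectively, free on $1$, zero, and free on $[\omega]$.
\end{prop}

\begin{proof}
For $n=0$ this is Proposition \ref{fibers} and Grothendieck's comparison
theorem. Let $n>0$. We first make $M'$ affine by Jouanolou's device. Choose a
finite dimensional invariant space $V$ of functions on $M$ with common zero set
$M\setminus M'$, and put
\[ \widetilde M=\{(y,v)\in M\times V: v(y)=1\}. \]
This is an affine variety and an equivariant bundle of affine spaces over $M'$.
So its global forms along the fibers over $G^n$ compute
$\HH^*(M',\Omega^\bullet_\mu)$. Let $\Lambda=\C[G^n]$, let $\widetilde C$ be the
cone of
\[ (1,\omega):\Lambda\oplus\Lambda[-2]\longrightarrow
   \Omega^\bullet(\widetilde M/G^n), \]
and let $C=\widetilde C^{G^n}$. We must show that $H^i(C)=0$ for $i\le2$.

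The complex $\widetilde C$ is flat over $\Lambda$. By Steinberg \cite{St}, the
map $G^n\to\Spec Z$ is flat, and each fiber is reduced with a dense orbit. Since
$C$ is a direct summand of $\widetilde C$, it is flat over $Z$. Everything can
be defined over $\mathbb Q$, and each $k(\mathfrak p)$ has algebraic closure
isomorphic to $\C$. So Propositions \ref{fibers} and \ref{irred} apply to the
fibers over all primes.

Let $Y\subset\Spec Z$ be the closed set of classes that are neither generic nor
subgeneric. It has codimension at least two. By Proposition \ref{fibers}, the
fiber of $\widetilde C$ has no cohomology in degrees $\le2$ at the zero ideal,
and none in degrees $\le1$ at any prime not lying over $Y$. Invert any element
of $Z$ vanishing on $Y$ and apply (\ref{depth}). It follows that
$H^i(\widetilde C)$, and hence $H^i(C)$, is supported over $Y$ for $i\le2$.

Now suppose the lowest cohomology of $C$ has degree $i\le2$, and apply
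(\ref{depth}) over $Z$. We have just seen that $s\ge2$. Since $C$ begins in
degree $-1$, we get $s\le3$ and $i-s\in\{-1,0\}$. At a point $\tau$ of
$\Spec Z$, the groups $H^{-1}$ and $H^0$ of the fiber of $C$ are the kernel and
cokernel of
\[ \C\longrightarrow\{\text{invariant functions on $\widetilde M_\tau$ with zero
differential along the fibers of $\mu$}\}. \]
Because $s\le3$, Proposition \ref{irred} shows that $\widetilde M_\tau$ is
nonempty and irreducible. It is smooth over the Steinberg fiber, so it is
reduced. Over the dense orbit, a function as above has zero differential in all
directions. It is therefore constant. The map is bijective, which contradicts
(\ref{depth}).
\end{proof}

\begin{prop}\label{rigid}
If $m\delta\ge3$ then $Z$ embeds in $X_G[F]$, and $X_G[F]$ is rigid over $Z$.
\end{prop}

\begin{proof}
Let $q:M''\to U$ be the projection. Both $\ker d\mu$ and $q^*T^*U$ have fiber
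$H^1(F,\partial F;\fg_\rho)$, so
\begin{equation}\label{ident}
(q_*\Omega^p_\mu)^{G^n}\cong\textstyle\bigwedge^pT_U,
\end{equation}
and $\omega$ corresponds to $\pm\pi$. We claim that the de Rham differential
corresponds to the Poisson differential. For $n=0$ this is the usual fact about
symplectic manifolds. For $n>0$, a function $f\in X$ gives an invariant vector
field $v_f$ along the fibers of $\mu$, corresponding to $df$. With the
appropriate sign, $v_f(f')=\{f,f'\}$. By Cartan's formula it is enough to check
that $[v_f,v_{f'}]=v_{\{f,f'\}}$.

Let $\widehat F$ be the double of $F$. Fix a point of $M''\cap\mu^{-1}(c)$ on
the mirror half, and glue a variable point to it. This maps
$M''\cap\mu^{-1}(c)$ to the good characters of $\widehat F$. The derivative is
extension by zero, $H^1(F,\partial F)\to H^1(\widehat F)$, which is injective
because $H^0$ of the mirror half vanishes. Extension by zero is the transpose of
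restriction. So restriction of characters from $\widehat F$ to $F$ is a Poisson
map, and $v_f$ is carried to the Hamiltonian field of the pullback of $f$. The
identity holds for Hamiltonian fields on a symplectic manifold, and the claim
follows.

The groups $\HH^i(\,\cdot\,,\Omega_\mu^{\ge1})$ with $i\le2$ are the same for
$M'$ and $M''$. Indeed, these differ in codimension at least three and the
complex begins in degree one, so the local cohomology begins in degree four.
Write $H^i_\mu$ for the modules in Proposition \ref{derham}. Then
(\ref{ident}), Proposition \ref{codim} and the sequence
$0\to\Omega_\mu^{\ge1}\to\Omega_\mu^\bullet\to\cO\to0$ give exact sequences
\[ 0\to H^0_\mu\to X\to\HH^1(U,{\textstyle\bigwedge^{\ge1}}T_U)\to H^1_\mu,
\qquad 0\to\HH^2(U,{\textstyle\bigwedge^{\ge1}}T_U)\to H^2_\mu . \]
The first says that the Casimirs are exactly $Z$ and that every Poisson vector
field is Hamiltonian. The second says that $\HH^2(U,\bigwedge^{\ge1}T_U)$ is
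free over $Z$ on $[\pi]$. This proves (R1). It also proves (R2), since the
equation there makes $\zeta\pi$ a coboundary.

First order Poisson deformations of the smooth variety $U$ are classified by
$\HH^2(U,\bigwedge^{\ge1}T_U)$ \cite{Na}. So a deformation of $X$ restricts on
$U$ to one equivalent to $(0,\zeta\pi)$. Since $H^0(U,\cO)=X$, both deformations
are recovered by taking sections over $U$. This proves (R3).
\end{proof}

\section{The Kauffman Bracket Module as the Only Quantization}

We pass from first order to all orders by a device of Livernet and Loday (see
\cite{MR}). In a quantization put $a\circ b=\frac12(ab+ba)$, so that
$ab=a\circ b+\frac h2[a,b]$. The operation $\circ$ is commutative, $[\ ,\ ]$ is
a Lie bracket acting on it by derivations, and
\begin{equation}\label{LL}
(a\circ b)\circ c-a\circ(b\circ c)=\frac{h^2}4\,[b,[a,c]].
\end{equation}

\begin{prop}\label{formal}
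Let $X$ be rigid over $Z$ and let $A_h$ be a quantization of $X$. Then
$\Theta(Z_h)=Z$, and every quantization of $X$ is equivalent to $A_h^\psi$ for
exactly one parameter $\psi$.
\end{prop}

\begin{proof}
A tilde will denote a lift from $X$ to $A_h$. By (R1), $\Theta(Z_h)\subset Z$.
Let $\zeta\in Z$ and suppose $[\tilde\zeta,A_h]\subset h^kA_h$, as holds for
$k=1$. Then $h^{-k}[\tilde\zeta,\cdot]$ induces a Poisson derivation of $X$,
which is some $\{f,\cdot\}$ by (R2). Replacing $\tilde\zeta$ by
$\tilde\zeta-h^k\tilde f$ increases $k$. In the limit we get a central lift.

Let $A'_h$ be another quantization. A linear section of $\Theta$ identifies a
quantization with $X[[h]]$, and turns $\circ$ and $[\ ,\ ]$ into series of
bilinear operations on $X$. Fix a section for $A'_h$. Suppose we have a
parameter $\psi$ and a section $\sigma$ for $A_h^\psi$ such that both operations
of $A_h^\psi$ agree with those of $A'_h$ modulo $h^k$. For $k=1$ any choice
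works. Let $S$ and $P$ be the coefficients of $h^k$ in the two differences.
Subtract the Jacobi identities, the Leibniz rules and the identities (\ref{LL})
of the two algebras. The right sides of (\ref{LL}) agree modulo $h^{k+2}$, so
the coefficients of $h^k$ say exactly that $(S,P)$ is a first order deformation.

There are two moves that preserve agreement modulo $h^k$. Replacing $\sigma$ by
$\sigma+\psi^k\sigma\xi$ changes $(S,P)$ by the equivalence attached to $\xi$.
By (R3) we can therefore arrange $(S,P)=(0,\zeta\{\ ,\ \})$. Replacing $\psi$ by
$\psi(1\pm\tilde\zeta\psi^k)$, with $\tilde\zeta$ central, leaves $\circ$
unchanged modulo $h^{k+1}$ and multiplies the bracket by $1\mp\zeta h^k$. With
the right sign, the operations now agree modulo $h^{k+1}$. The parameters and
sections converge, and in the limit we have an equivalence.

For uniqueness, it is enough to show that a similarity $\Phi$ from $A_h$ to
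itself fixes the center pointwise. The bracket is nonzero by (R2), so $\Phi(h)$
is a parameter and $\Phi-1$ raises the $h$-adic filtration. Thus $D=\log\Phi$ is
a $\C$-linear derivation, and
\begin{equation}\label{step}
D(A_h)\subset h^kA_h,\qquad D(h)\in h^{k+1}A_h
\end{equation}
holds for $k=1$. For any derivation satisfying (\ref{step}), $h^{-k}D$ induces a
derivation $\xi$ of $X$, and $\zeta=\Theta(h^{-k-1}Dh)$ is a Casimir. Applying
$D$ to $ab-ba=h[a,b]$ gives the equation in (R2). Hence $\zeta=0$ and
$\xi=\{f,\cdot\}$. Now $D-h^k[\tilde f,\cdot]$ satisfies (\ref{step}) for $k+1$
and agrees with $D$ on $Z_h$. By induction $D(Z_h)=0$, so $\Phi$ fixes $Z_h$.
\end{proof}

The condition $m\delta\ge3$ came from dimension counts, but it is also
necessary.

\begin{prop}\label{sharp}
If $m\delta\le2$, then $X=X_G[F]$ has two quantizations that are not similar.
\end{prop}

\begin{proof}
The cases are the torus with any $G$; the types $(g,n)=(0,3)$, $(1,1)$, $(0,4)$,
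$(1,2)$, $(2,0)$ with $SL_2$; and $(0,3)$, $(1,1)$ with $SL_3$. For $n>0$ we use
the presentations in \cite{Go3,Go4,La} and Kontsevich's theorem \cite{Ko}. It
quantizes any Poisson structure $\pi_0+h\pi_1$ on a polynomial ring so that,
modulo $h^2$, $\circ$ is the usual product and $[\ ,\ ]$ is $\pi_0+h\pi_1$. When
$\pi_1=0$, Casimirs lift to central elements \cite[\S8]{Ko}. For a polynomial
$f$ in $x,y,z$, write $\pi_f$ for the Jacobian bracket
$\pi_f(a,b)=\partial(f,a,b)/\partial(x,y,z)$.

\smallskip
\emph{$SL_2$, type $(0,3)$.} Here $X=\C[x,y,z]$ with the zero bracket. One
quantization is commutative, and another has $xy-yx=h^2$.

\smallskip
\emph{$SL_2$, type $(1,1)$.} Here $X=\C[x,y,z]$, and up to a constant the
bracket is $\pi_f$ with $f=x^2+y^2+z^2-xyz$. Quantize $\pi_f$ and $\pi_{f+hz}$.
A similarity would give $\pi_z=\zeta\pi_f+L_\xi\pi_f$ for a Casimir $\zeta$ and
a vector field $\xi$. Contracting with $df$ shows that $z-\xi f$ is a Casimir,
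so it is constant on the irreducible surface $f=4$. But $(2,2,2)$ and
$(2,-2,-2)$ are critical points of $f$ on that surface, and there $z-\xi f$
takes the values $2$ and $-2$.

\smallskip
\emph{The other four cases with boundary.} In each, $\cX$ is a singular
hypersurface $f=0$ \cite{FL}. We claim that the bracket extends to the ambient
polynomial ring with $f$ as a Casimir. In genus zero, $X=Z[x,y,z]/(f)$ and the
bracket is a multiple of $\pi_f$, so this is clear.

In genus one, $X=X^+[y]/(y^2-\Delta)$, where $X^+$ is a polynomial ring and $y$
is a Casimir. For $SL_2$, $y$ is the difference of the two boundary traces. For
$SL_3$, it is the difference of the traces of the boundary and its inverse. The
involution fixing $X^+$ and negating $y$ is induced by the elliptic involution
of $F$, composed for $SL_3$ with inverse transpose. It preserves the bracket, so
$X^+$ is a Poisson subalgebra. Declaring $y$ a Casimir of $X^+[y]$ proves the
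claim.

Quantize the ambient ring, lift $f$ to a central element $\tilde f=f+hf_1+\cdots$,
and divide by $\tilde f-sh$ for $s\in\C$. The result is a quantization $A_{h,s}$
of $X$. The class of the commutative deformation $(A_{h,s}/h^2,\circ)$ is a
similarity invariant. It is the class of $f_1-s$ modulo $f$ and its partial
derivatives. These generate a proper ideal because $\cX$ is singular, so
different values of $s$ give dissimilar quantizations.

\smallskip
For closed surfaces we use another invariant. An {\bf augmentation} of $A_h$ is
a $\C$-algebra map $\eta:A_h\to\C[[h]]$ with $\eta(h)\equiv h$ modulo $h^2$,
which reduces modulo $h$ to evaluation at the trivial character. Having an
augmentation is preserved by similarity.

\smallskip
\emph{The torus.} Here $X=\C[T\times T]^W$ \cite{LNY}, for a maximal torus $T$
with Weyl group $W$, and the bracket comes from a translation invariant
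symplectic form. One quantization is the ring of $W$-invariants in the completed
quantum torus. The uncompleted quantum torus over $\C((h))$ is simple and $W$
acts by outer automorphisms, so its ring of invariants is simple
\cite[Chapter 2]{Mo}. That ring is noncommutative and cannot map to a field.
Hence there is no augmentation.

For the other, use Cherednik's double affine Hecke algebra \cite[\S3.2]{Ch}. It
is generated by $T_0,\dots,T_\ell$, a group of diagram automorphisms, and
commuting elements $X_b$ for weights $b$. The $T_i$ satisfy the braid relations
and $(T_i-v)(T_i+v^{-1})=0$. One has $T_iX_b=X_bT_i$ if $(b,\alpha_i^\vee)=0$,
and $T_iX_bT_i=X_bX_{\alpha_i}^{-1}$ if $(b,\alpha_i^\vee)=1$. Here
$X_{\alpha_0}=qX_\vartheta^{-1}$, with $\vartheta$ the highest short root.

Take $q$ and $v$ to be exponentials of multiples of $h$, and complete. By the
PBW theorem the spherical subalgebra is a flat deformation of $X$. Away from the
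zeros of the $X_\alpha-1$, the Demazure--Lusztig formulas identify the algebra
with the one for $v=1$. So the induced bracket does not depend on $v$, and for
the right $q$ we have a quantization. Choose $v$ so that
$q=v^{-2(\operatorname{ht}\vartheta+1)}$. Send each $T_i$ to $v$, each $X_b$ to
$v^{-2\operatorname{ht}b}$, and the diagram automorphisms to $1$. Then every
$X_{\alpha_i}$, including $X_{\alpha_0}$, goes to $v^{-2}$, and all the
relations hold. This restricts to an augmentation of the spherical subalgebra.

\smallskip
\emph{$SL_2$, type $(2,0)$.} We first show that $K(F\times I)$ has no
augmentation; Guu \cite{Gu} uses the same two relations in higher genus. Suppose
$\eta$ is one, and put $\gamma=-\eta(t+t^{-1})$. The series $\gamma$ is not
constant. Both $\gamma$ and the value of $\eta$ on any curve are $-2$ modulo
$h$.

If curves $x$ and $y$ meet once, then $xy=-tz-t^{-1}z'$ and $yx=-t^{-1}z-tz'$,
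where $z,z'$ are the smoothings. Hence $\eta(z)=\eta(z')$ and
$\eta(x)\eta(y)=\gamma\eta(z)$. Likewise $\eta(y)\eta(z)=\gamma\eta(x)$. So
$\eta(y)=\gamma$ for every nonseparating curve $y$.

Cut $F$ along two nonseparating curves to get a four-holed sphere. Its three
standard curves $x,y,z$ meet pairwise twice, and exactly one of them, say $x$,
separates $F$. The product $xy$ is $t^{\pm2}z+t^{\mp2}z'$ plus two products of
pairs of boundary curves, and cyclically \cite{BP}. Reversing the order shows
again that $\eta(z)=\eta(z')$. We obtain
\[ \eta(x)\gamma=(\gamma^2-2)\gamma+2\gamma^2,\qquad
   \gamma^2=(\gamma^2-2)\eta(x)+2\gamma^2. \]
Eliminating $\eta(x)$ gives $(\gamma+2)^2(\gamma-1)^2=0$, a contradiction.

On the other hand, blowing up the singular locus gives a projective symplectic
resolution $\widetilde\cX\to\cX$. Its fiber $Y$ over the trivial character is
the Lagrangian Grassmannian of $\C^4$, a smooth quadric threefold \cite{BS,LS}.
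The higher cohomology of $\cO$ vanishes on $\widetilde\cX$ and on $Y$. Moreover
$Y$ has no holomorphic $2$-forms, so it is Lagrangian, and
$\HH^2(Y,\Omega^{\ge1})=H^2(Y,\C)=\C$.

By \cite{BK}, every series in $[\omega]+hH^2(\widetilde\cX,\C)[[h]]$ is the
period of a sheaf $\cO_h$ quantizing $\widetilde\cX$. Take the period to be
$[\omega]+h\beta$, where $\beta$ is the multiple of an ample class that
restricts to $-\frac12c_1(K_Y)$. By the main theorem of \cite{BGKP}, this is the
condition for $\cO_Y$ to deform to a complete $\cO_h$-module $\cL_h$ flat over
$\C[[h]]$. Since $H^1(\cO)$ vanishes on both varieties, the global sections of
$\cO_h$ are a quantization of $X$, and those of $\cL_h$ are free of rank one
over $\C[[h]]$. The action of the former on the latter is an augmentation.
\end{proof}

We can now state the classification, first for the Kauffman bracket and then in
general. Recall that $F$ is not a sphere, disk or annulus.

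\begin{theorem}\label{main}
If $\chi(F)\le-3$, every quantization of $X[F]$ is equivalent to the skein
algebra $K_\phi(F\times I)$ for exactly one $\phi\in h+h^2Z[[h]]$. If
$\chi(F)\ge-2$, there is a quantization of $X[F]$ equivalent to none of them.
\end{theorem}

\begin{proof}
Substitution of $\phi$ for $h$ is an automorphism of $Z[[h]]$. Applying it to
coefficients gives an equivalence $K(F\times I)^\psi\cong K_\phi(F\times I)$,
where $\psi$ is the compositional inverse of $\phi$. If $\chi(F)\le-3$,
Propositions \ref{rigid} and \ref{formal} apply. The center of $K(F\times I)$
contains $Z[[h]]$ and reduces to $Z$, so it equals $Z[[h]]$. Hence
$\phi\mapsto\psi$ is a bijection onto the parameters, which proves the first
assertion. The second follows from Proposition \ref{sharp}, because the
$K_\phi(F\times I)$ are all similar.
\end{proof}

\begin{theorem}\label{general}
Let $G$ be simply connected and simple. The quantizations of $X_G[F]$ are all
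similar if and only if $|\chi(F)|\,\delta\ge3$. When this holds, let $A_h$ be
any one of them. Its center is isomorphic to $Z[[h]]$, and
$\psi\mapsto A_h^\psi$ is a bijection from $h+h^2Z_h$ to the set of equivalence
classes of quantizations.
\end{theorem}

\begin{proof}
Combine Propositions \ref{rigid}, \ref{formal} and \ref{sharp}. Central lifts of
the polynomial generators of $Z$ give the isomorphism $Z[[h]]\cong Z_h$.
\end{proof}

\begin{rem}
For the existence of a quantization when $n>0$, see \cite{AMR,BBJ,Co}. When
$n=0$ and $m\delta\ge3$, Proposition \ref{codim} gives
$H^1(U,\cO)=H^2(U,\cO)=0$. So $U$ has a quantization by \cite{BK}, and its
global sections quantize $X_G[F]$.
\end{rem}

\section{Applications}

\subsection{Additional parameters}

Let $u=(u_1,\dots,u_r)$ be further variables. A {\bf family of quantizations} of
$X$ is a continuous associative $\C[[h,u]]$-algebra structure on $X[[h,u]]$
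which is commutative modulo $h$ and is a quantization of $X$ modulo $u$. Both
the product and the bracket at $h=0$ may depend on $u$. Expanding the spherical
double affine Hecke algebra at $q=v=1$ gives an example.

\begin{cor}\label{families}
If $\chi(F)\le-3$, every family of quantizations of $X[F]$ is isomorphic to the
Kauffman bracket skein algebra over $\C[[h,u]]$ with $t=e^{hw/4}$, for some
$w\in Z[[h,u]]$ with constant term $1$. In particular, for a closed surface of
genus at least three, additional formal parameters can only change the value of
Kauffman's variable.
\end{cor}

\begin{proof}
Compare the family with $K(F\times I)[[u]]$ as in Proposition \ref{formal},
using powers of the ideal $(h,u)$ in place of powers of $h$. If the operations
agree below degree $k$, the coefficient of each monomial $p$ of degree $k$ in
their difference is a first order deformation. It is removed by changing the
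section by a multiple of $p$ and multiplying the parameter by $1+\zeta p$. In
the limit, the family is the ring $K(F\times I)[[u]]$ with $h$ acting as $hw'$,
where $w'\in Z[[h,u]]$ has constant term $1$. Invert the substitution
$h\mapsto hw'$ as in Theorem \ref{main}.
\end{proof}

\subsection{Symmetry}

Invariance under the mapping class group is a hypothesis in \cite{An,AV1,AV2}.
For quantizations of $X[F]$ it is automatic.

\begin{cor}
If $\chi(F)\le-3$, the action on $X[F]$ of the mapping class group of $F$
relative to its boundary lifts to an action by $\C[[h]]$-algebra automorphisms
on every quantization.
\end{cor}

\begin{proof}
The group fixes $Z$, so it acts on every $K_\phi(F\times I)$.
\end{proof}

Two questions remain. Proposition \ref{sharp} produces extra quantizations in
genus two but does not list them. Are they all specializations of the algebra of
Arthamonov and Shakirov? Corollary \ref{families} concerns only families with a
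classical limit. In genus at least three, can the skein algebra at a fixed
generic complex value of $t$ be deformed in any way other than by moving $t$?

\end{document}
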